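# A short proof of the quantitative shape theorem for first-passage percolation on random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lima and Valesin proved that first-passage percolation on a supercritical random geometric graph approaches its limiting ball at rate $t^{-1/2}\log t$. We give a short proof of their theorem, which also yields their moderate deviation, variance and mean estimates. No auxiliary graph or truncated passage time is needed. We compare the true passage times in two typical configurations by the triangle inequality, and then apply Talagrand's inequality. The proof also allows the edge weights to have a small atom at zero.

## 1. The theorem

Let $d\ge2$, and let $V$ be a Poisson process of intensity $\lambda>0$ in $\mathbb R^d$. Join two points of $V$ when their Euclidean distance is at most $r$. Assume $r>r_c(\lambda)$, so that almost surely the graph has a unique infinite component $\mathcal H$. Give the edges independent weights distributed as a random variable $\tau\ge0$.

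Paths are self-avoiding, and $\tau(\gamma)$ is the total weight of the path $\gamma$. For $x\in\mathbb R^d$, let $q(x)$ be the vertex of $\mathcal H$ nearest to $x$, with ties broken by any fixed rule. Put
$$T(x,y)=\inf\{\tau(\gamma):\gamma\text{ is a path from }q(x)\text{ to }q(y)\},\qquad H_t=\{x\in\mathbb R^d:T(0,x)\le t\}.$$
Then $T$ is a pseudometric on all of $\mathbb R^d$. A path attaining the infimum is a *geodesic*.

Write $B(x,s)$ for the open Euclidean ball, and let $\kappa=\lambda\operatorname{vol}B(0,r)$ be the mean degree. We assume throughout that

- **(H1)** $\mathbb P(\tau=0)<1/\kappa$;
- **(H2)** $\mathbb Ee^{\eta\tau}<\infty$ for some $\eta>0$.

**Theorem 1.** *There are constants $\varphi,c'\in(0,\infty)$ such that almost surely, for all large $t$,*
$$\Big(1-c'\frac{\log t}{\sqrt t}\Big)B(0,\varphi)\ \subseteq\ \frac1tH_t\ \subseteq\ \Big(1+c'\frac{\log t}{\sqrt t}\Big)B(0,\varphi).$$

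### Previous results

Coletti, de Lima, Hinsen, Jahnel and Valesin [3] proved the shape theorem without a rate, under (H1) and a polynomial moment condition. De Lima and Valesin [5, Theorem 1.1] proved Theorem 1 under (H2) and $\mathbb P(\tau=0)=0$. I know of no better rate in this generality, and of no other proof. In the plane, Basu, Sidoravicius and Sly [1] obtain finer results for rotationally invariant models, but take concentration at the square-root scale as one of their hypotheses.

The proof in [5] builds on Kesten [8] and on Garet and Marchand [6]. Its main difficulty is that resampling one box can disconnect a geodesic, or change which vertices belong to $\mathcal H$. To handle this, it adds a lattice of extra vertices and edges to the graph and restricts the number of edges in a path. It proves concentration for this modified passage time by the entropy method. Three comparison lemmas, an appendix and an $L^2$ estimate then transfer the result to $T$.

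### What is new

We replace that construction by one observation about $T$ itself. Cut a geodesic in a typical configuration into pieces of diameter about $L$. Let $T'$ be the passage time in any other typical configuration. Then the triangle inequality for $T'$ gives
$$T'(0,x)\le T(0,x)+CL\,\big(1+\text{number of pieces near which the configurations differ}\big).$$
Talagrand's inequality concerns two sets of configurations, and we may choose both sets to contain only typical ones. So we never have to bound the effect of resampling in an atypical configuration.

The same event that defines "typical" also gives the moment bounds, the positivity of the time constant, and uniformity over all points of $\mathbb R^d$. We use no result proved in [3] or [5], and no ergodic theorem. Proposition 4 and Lemma 6 below contain Theorems 1.2 and 1.3 of [5]. All three theorems are obtained with $\mathbb P(\tau=0)=0$ weakened to (H1).

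Several ideas are borrowed. Talagrand [12] applied his method to first-passage percolation on a fixed graph. Bruhn and Joos [2] used his inequality with a set of exceptional outcomes removed. Bypassing the damaged parts of a geodesic goes back at least to Cox and Kesten [4]. The doubling argument in Lemma 6 is that of Howard and Newman [7], and is also used in [5].

## 2. Quoted tools

By scaling we take $r=1$. The letters $C,c$ denote positive constants that depend only on the model and may change from line to line. Except in almost sure statements, "large" means larger than such a constant. The parameters $n$ and $L$ are real.

Let $\mathbb P_{u_1,\dots,u_k}$ be the law of the model with the points $u_1,\dots,u_k$ added to $V$. The Mecke formula [9, Theorem 4.4] says that, for a nonnegative function $h$ of $k$ points and the weighted graph,
$$\mathbb E\sum_{u_1,\dots,u_k\in V\text{ distinct}}h(u_1,\dots,u_k)=\lambda^k\int\mathbb E_{u_1,\dots,u_k}h(u_1,\dots,u_k)\,du_1\cdots du_k .$$

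We use three standard facts about the unweighted supercritical graph. Here $D$ is the graph distance.

- **(P1)** [13, Lemma 3.3] $\mathbb P(\mathcal H\cap B(0,s)=\emptyset)\le Ce^{-cs}$.
- **(P2)** [11, Proposition 10.13] The probability that the graph induced on $V\cap[-s,s]^d$ has two distinct components of $\ell^\infty$-diameter at least $s/2$ is at most $Ce^{-cs}$.
- **(P3)** [13, Lemma 3.4] There is $\beta>0$ such that $\mathbb P_{u,v}(s\le D(u,v)<\infty)\le Ce^{-cs}$ whenever $s\ge\beta|u-v|$.

These facts control distances only up to a constant factor. The proof in [5] starts from percolation estimates of the same kind.

Finally, we use Talagrand's convex distance inequality ([12, Section 4.1]; see also [10, Section 4]). For a product probability measure on a finite product of standard Borel spaces, an event $A'$ and $t\ge0$, it states that
$$\mathbb P(A')\,\mathbb P\big(d_{\rm conv}(\cdot,A')\ge t\big)\le e^{-t^2/4},\qquad d_{\rm conv}(\omega,A')=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \inf_{\omega'\in A'}\sum_{i:\,\omega_i\ne\omega_i'}\alpha_i .$$
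We need only the following case, obtained by taking $\alpha=J^{-1/2}\mathbf 1_{S(\omega)}$.

- **(T)** Let $A,A'$ be events and let $J,k>0$. Suppose that for each $\omega\in A$ there is a set $S(\omega)$ of at most $J$ coordinates such that every $\omega'\in A'$ differs from $\omega$ in at least $k$ coordinates of $S(\omega)$. Then $\mathbb P(A)\mathbb P(A')\le e^{-k^2/(4J)}$.

## 3. Typical configurations

For $x\in\mathbb R^d$, let $[x]\in\mathbb Z^d$ be obtained by rounding each coordinate toward zero. Thus $|[x]|\le|x|$ and $|x-[x]|\le\sqrt d$.

**Lemma 2.** *Geodesics exist almost surely. There are constants $a,\delta,K>0$ and, for every large $L$, an event $G_L$ with $\mathbb P(G_L^c)\le e^{-aL}$, on which geodesics exist and the following hold with $\Lambda=B(0,e^{aL})$.*

- **(G1)** *$|q(x)-x|\le L$ for all $x\in\Lambda$.*
- **(G2)** *Every path that starts in $\Lambda$ and has endpoints at distance at least $L$ lies in $\mathcal H$.*
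- **(G3)** *$T(x,y)\le KL$ for all $x,y\in\Lambda$ with $|x-y|\le5L$.*
- **(G4)** *Every path $\gamma$ that starts in $\Lambda$ and has $k\ge L$ edges satisfies $\tau(\gamma)\ge\delta k$.*

*Proof.* We show that, for $\Lambda=B(0,R)$ with any $R\ge L$, the four properties hold outside an event of probability at most $CR^{2d}e^{-cL}$. It then suffices to take $R=e^{aL}$ with $a<c/(2d+1)$.

*(G1) and (G2).* Put $s=L/(2\sqrt d)$. By (P1) and (P2), outside an event of probability at most $CR^de^{-cL}$, every $z\in\mathbb Z^d\cap\Lambda$ has two properties: $\mathcal H$ meets $B(z,s/4)$, and the graph induced on $z+[-s,s]^d$ has at most one component of $\ell^\infty$-diameter at least $s/2$.

The first property, with $z=[x]$, gives (G1). For (G2), let the path start at $u$, and take $z=[u]$. The cube $z+[-s,s]^d$ lies within distance $L/2$ of $z$, so the path runs from $B(z,s/4)$ to the outside of the cube. Some path in $\mathcal H$ does the same. Before leaving the cube, each covers an $\ell^\infty$-distance of at least $3s/4-1\ge s/2$. The two paths therefore belong to the same component.

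*(G3).* Fix $u,v$ with $|u-v|\le7L$, and apply (P3) with $s=7\beta L$. When $D(u,v)<s$, condition on the graph and apply the exponential Markov inequality to the weight of a path from $u$ to $v$ with fewest edges. This gives
$$\mathbb P_{u,v}\big(u,v\in\mathcal H,\ T(u,v)>KL\big)\le Ce^{-cL}+(\mathbb Ee^{\eta\tau})^{7\beta L}e^{-\eta KL}\le Ce^{-cL}$$
for a sufficiently large constant $K$. By the Mecke formula, outside an event of probability at most $CR^{2d}e^{-cL}$, we have $T(u,v)\le KL$ for all $u,v\in\mathcal H\cap B(0,2R)$ with $|u-v|\le7L$. By (G1), this applies to $u=q(x)$ and $v=q(y)$.

*(G4).* By (H1), there is $\theta>0$ with $\rho:=\kappa\,\mathbb Ee^{-\theta\tau}<1$. Choose $\delta>0$ with $e^{\theta\delta}\rho<1$. Let $\Gamma_k$ be the set of $k$-edge paths starting in $\Lambda$. The Mecke formula gives
$$\mathbb E\sum_{\gamma\in\Gamma_k}e^{-\theta\tau(\gamma)}=\lambda\operatorname{vol}(\Lambda)\,\rho^k.\tag{1}$$
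By Markov's inequality, (G4) fails with probability at most $CR^d\sum_{k\ge L}(e^{\theta\delta}\rho)^k\le CR^de^{-cL}$.

Finally, (1) is summable in $k$ for every $R$. So almost surely only finitely many paths from any vertex have weight below any given bound. Hence geodesics exist. ∎

We record two consequences. First, if $n$ is large and $|x|\le n$, then (G3) gives $\mathbb P(T(0,x)>KL)\le e^{-aL}$ for all $L\ge n$. Therefore
$$\mathbb E\,T(0,x)^4\le Cn^4.\tag{2}$$

Second, let $f(s)=\mathbb ET(0,se_1)$ for $s\ge0$. At a fixed point, ties in the definition of $q$ have probability zero. By invariance under isometries, $T(x,y)$ thus has the law of $T(0,|x-y|e_1)$. By (2), $f$ is locally bounded. The triangle inequality gives
$$f(s+s')\le f(s)+f(s'),\qquad |f(s)-f(s')|\le f(|s-s'|).\tag{3}$$
By Fekete's subadditivity lemma,
$$\mu:=\lim_{s\to\infty}\frac{f(s)}s=\inf_{s>0}\frac{f(s)}s<\infty.\tag{4}$$
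On $G_{n/4}$, every path from $q(0)$ to $q(ne_1)$ has at least $n/2$ edges by (G1), and so has weight at least $\delta n/2$ by (G4). Hence $\mu\ge\delta/2>0$.

## 4. Concentration

Put $L_n=(4/a)\log n$. For $L\ge L_n$ we have $\Lambda\supseteq B(0,n^4)$ and $\mathbb P(G_L^c)\le n^{-4}$. The next lemma is the main step.

**Lemma 3.** *Let $n$ be large, $|x|\le n$ and $L_n\le L\le n$. For $b\in\mathbb R$ and $s\ge0$, set*
$$A=G_L\cap\{T(0,x)\le b\},\qquad A'=G_L\cap\{T(0,x)\ge b+s\}.$$
*Then $\mathbb P(A)\,\mathbb P(A')\le Ce^{-cs^2/(nL)}$.*

*Proof.* We may assume $s\ge4KL$. Otherwise $s^2/(nL)\le16K^2$, and the bound is trivial.

*Coordinates.* Mark each $u\in V$ with its own independent sequence $(\tau_{u,j})_{j\ge1}$ of independent copies of $\tau$. If $\{u,v\}$ is an edge with $u$ lexicographically smaller than $v$, give it weight $\tau_{u,j}$, where $v$ is the $j$th neighbour of $u$ in lexicographic order. Distinct edges use distinct variables, so this realises the model. The presence and weight of a path depend only on the marked points within distance $1$ of its vertices.

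Tile $\mathbb R^d$ by half-open cubes of diameter $L$. Take one coordinate for the marked configuration in each cube that meets $\Lambda$, and one for all the remaining cubes together. These finitely many coordinates are independent.

*Cutting a geodesic.* Fix $\omega\in A$ and a geodesic $\gamma$ from $q(0)$ to $q(x)$ in $\omega$. Applying (G3) along the segment from $0$ to $x$ gives $\tau(\gamma)\le KL\lceil n/L\rceil\le2Kn$. By (G1) and (G4), $\gamma$ has at most $Cn$ edges. In particular, its $2L$-neighbourhood lies in $\Lambda$.

Let $v_0=q(0)$. Let $v_i$ be the first vertex of $\gamma$ after $v_{i-1}$ with $|v_i-v_{i-1}|\ge L$, for as long as one exists. This gives $v_0,\dots,v_N$, with
$$|v_0|\le L,\qquad L\le|v_i-v_{i-1}|\le L+1,\qquad |v_N-x|\le2L.$$
For $1\le i\le N$, let $\gamma_i$ be the piece of $\gamma$ from $v_{i-1}$ to $v_i$. Each piece has at least $L$ edges. Hence $N\le Cn/L$, and $\tau(\gamma_i)\ge\delta L$ by (G4).

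Say that $\gamma_i$ *uses* the cubes that meet $B(v_{i-1},2L)$. There are at most $C$ such cubes, and they determine the presence and weight of $\gamma_i$. Let $S(\omega)$ be the set of all cubes used by some piece. Then $|S(\omega)|\le Cn/L$.

If $\gamma_i$ and $\gamma_j$ use a common cube and $i<j$, then $|v_{i-1}-v_{j-1}|\le5L$. Subpaths of a geodesic are geodesics, so (G3) gives
$$(j-i)\,\delta L\le T(v_{i-1},v_{j-1})\le KL.$$
Thus each cube is used by at most $M:=1+K/\delta$ pieces.

*Comparing two configurations.* Let $\omega'\in A'$ have pseudometric $T'$, and suppose it differs from $\omega$ in exactly $k$ cubes of $S(\omega)$. Call a piece *damaged* if it uses one of these $k$ cubes. At most $Mk$ pieces are damaged.

An undamaged piece $\gamma_i$ is a path in $\omega'$ with the same weight. By (G2) for $\omega'$, it lies in the infinite component of $\omega'$. Hence $T'(v_{i-1},v_i)\le\tau(\gamma_i)$.

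For a damaged piece, (G3) for $\omega'$ gives $T'(v_{i-1},v_i)\le KL$, whether or not $v_{i-1}$ and $v_i$ are vertices of $\omega'$. The same bound holds for $T'(0,v_0)$ and $T'(v_N,x)$. By the triangle inequality,
$$b+s\le T'(0,x)\le\tau(\gamma)+KL(Mk+2)\le b+KL(Mk+2).$$
Since $s\ge4KL$, this forces $k\ge s/(2KML)$. Now (T), with $J=Cn/L$, proves the lemma. ∎

**Proposition 4.** *Let $n$ be large, $|x|\le n$ and $X=T(0,x)$. Then $\operatorname{Var}X\le Cn\log n$, and*
$$\mathbb P\big(|X-\mathbb EX|>L\sqrt n\big)\le Ce^{-cL}\qquad\text{for }L_n\le L\le n.$$

*Proof.* Let $m$ be a median of $X$. Both $G_L\cap\{X\le m\}$ and $G_L\cap\{X\ge m\}$ have probability at least $1/4$. Lemma 3, applied with $b=m$ and with $b=m-s$, gives
$$\mathbb P\big(G_L\cap\{|X-m|\ge s\}\big)\le Ce^{-cs^2/(nL)}\qquad(s\ge0).\tag{5}$$
Take $L=L_n$ and integrate (5). On $G_{L_n}^c$, use the Cauchy–Schwarz inequality together with (2) and $0\le m\le2\mathbb EX\le Cn$. We obtain
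$$\operatorname{Var}X+(\mathbb EX-m)^2=\mathbb E(X-m)^2\le CnL_n+Cn^2\,\mathbb P(G_{L_n}^c)^{1/2}\le Cn\log n.$$
This proves the variance bound. It also shows that $|\mathbb EX-m|\le L\sqrt n/2$ for large $n$ and all $L\ge L_n$. For the tail bound, take $s=L\sqrt n/2$ in (5) and add $\mathbb P(G_L^c)\le e^{-aL}$. ∎

## 5. The limit shape

Write $\psi(n)=\sqrt n\log n$.

**Lemma 5.** *For every large $n$, with probability at least $1-n^{-2}$,*
$$\big|T(x,y)-f(|x-y|)\big|\le C\psi(n)\qquad\text{for all }x,y\in B(0,n).\tag{6}$$

*Proof.* Let $L=C_0\log n$, with $C_0$ a sufficiently large constant. Apply Proposition 4, with $2n$ in place of $n$, to each pair of points of $\mathbb Z^d\cap B(0,n)$. Outside an event of probability at most $Cn^{2d}e^{-cL}+e^{-aL}\le n^{-2}$, the event $G_L$ occurs and (6) holds for all these pairs.

For general $x,y\in B(0,n)$, replace them by $[x],[y]$. This changes $T(x,y)$ by at most $2KL$, by (G3). It changes $f(|x-y|)$ by at most $C$, by (3). ∎

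**Lemma 6.** *For every large $n$, we have $\mu n\le f(n)\le\mu n+C\psi(n)$.*

*Proof.* The lower bound is (4). For the upper bound, let $w_\pm=\pm ne_1$ and $B_\pm=B(w_\pm,n)$. These balls are disjoint and lie in $B(0,2n)$. By Lemma 5 and (P1), there is a configuration in which geodesics exist, $q(w_\pm)\in B_\pm$, and (6) holds with $2n$ in place of $n$.

In this configuration, follow a geodesic from $q(w_-)$ to $q(w_+)$. Let $u$ be its last vertex before it first leaves $B_-$, and let $v$ be its first vertex in $B_+$. Then $u$ precedes $v$, so
$$T(w_-,w_+)\ge T(w_-,u)+T(v,w_+).$$
Both $|u-w_-|$ and $|v-w_+|$ lie in $[n-1,n]$. Applying (6) to the three terms, and then (3), gives the deterministic inequality
$$f(2n)\ge2f(n)-C\psi(n).$$
It holds for all large $n$. Therefore
$$\frac{f(n)}n-\mu=\sum_{j\ge0}\Big(\frac{f(2^jn)}{2^jn}-\frac{f(2^{j+1}n)}{2^{j+1}n}\Big)\le C\sum_{j\ge0}\frac{\log(2^jn)}{\sqrt{2^jn}}\le C\,\frac{\log n}{\sqrt n}.\qquad∎$$

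**Proof of Theorem 1.** By the Borel–Cantelli lemma, almost surely (6) holds for all large integers $n$. Combine this with Lemma 6 and the local boundedness of $f$. There is then a constant $C_1$ such that almost surely, for all large real $n$,
$$\big|T(0,x)-\mu|x|\big|\le C_1\psi(n)\qquad\text{whenever }|x|\le n.\tag{7}$$

Put $\varphi=1/\mu$, and choose $c'$ so that $C_1\psi(2\varphi t)<c'\psi(t)$ for all large $t$. Now let $t$ be large.

If $|x|\ge2\varphi t$, then (7) with $n=|x|$ gives $T(0,x)>\mu|x|/2\ge t$, so $x\notin H_t$. If $|x|<2\varphi t$, then (7) with $n=2\varphi t$ gives $\big|T(0,x)-\mu|x|\big|<c'\psi(t)$. Hence
$$\{x:\mu|x|<t-c'\psi(t)\}\ \subseteq\ H_t\ \subseteq\ \{x:\mu|x|<t+c'\psi(t)\}.$$
Dividing by $t$ proves the theorem. ∎

## References

[1] R. Basu, V. Sidoravicius and A. Sly, *Rotationally invariant first passage percolation: Concentration and scaling relations*, arXiv:2312.14143.

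[2] H. Bruhn and F. Joos, *A stronger bound for the strong chromatic index*, Combin. Probab. Comput. 27 (2018), 21–43.

[3] C. F. Coletti, L. R. de Lima, A. Hinsen, B. Jahnel and D. Valesin, *Limiting shape for first-passage percolation models on random geometric graphs*, J. Appl. Probab. 60 (2023); arXiv:2109.07813.

[4] J. T. Cox and H. Kesten, *On the continuity of the time constant of first-passage percolation*, J. Appl. Probab. 18 (1981), 809–819.

[5] L. R. de Lima and D. Valesin, *Speed of convergence and moderate deviations of FPP on random geometric graphs*, arXiv:2411.02046.

[6] O. Garet and R. Marchand, *Moderate deviations for the chemical distance in Bernoulli percolation*, ALEA 7 (2010), 171–191.

[7] C. D. Howard and C. M. Newman, *Geodesics and spanning trees for Euclidean first-passage percolation*, Ann. Probab. 29 (2001), 577–623.

[8] H. Kesten, *On the speed of convergence in first-passage percolation*, Ann. Appl. Probab. 3 (1993), 296–338.

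[9] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[10] C. McDiarmid, *Concentration*, in *Probabilistic Methods for Algorithmic Discrete Mathematics*, Springer, 1998, 195–248.

[11] M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.

[12] M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995), 73–205.

[13] C.-L. Yao, G. Chen and T.-D. Guo, *Large deviations for the graph distance in supercritical continuum percolation*, J. Appl. Probab. 48 (2011), 154–172.
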